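\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem-non}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\diag}{diag}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}

\title{Right convergence and phase coexistence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider spin systems with a positive invertible interaction matrix on bounded degree weighted graphs. We prove that the free energy is Benjamini--Schramm continuous whenever the system has no phase coexistence, and that for frustrated interactions this condition is also necessary. Along the way we show that the absence of coexistence forces a dimension free entropy inequality.
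\end{abstract}

\maketitle

\section{Introduction}

Let $W$ be an invertible symmetric $q\times q$ matrix with positive entries, where $q\ge 2$. Let $G$ be a finite graph in which each vertex $v$ carries a weight vector $\lambda_v\in(0,\infty)^q$. The weight of a configuration $\sigma\in[q]^{V(G)}$ is
\[w_G(\sigma)=\prod_{v\in V(G)}\lambda_v(\sigma_v)\prod_{uv\in E(G)}W(\sigma_u,\sigma_v).\]
The \emph{partition function} $Z(G)$ is the sum of these weights, and $\mu_G=w_G/Z(G)$ is the \emph{Gibbs measure}. We write $|G|$ for the number of vertices. All degrees will be bounded by a fixed $\Delta\ge 3$.

If every vertex has the same weight $\alpha$, then $Z(G)$ is the homomorphism number of $G$ into the weighted graph $(\alpha,W)$. Convergence of the \emph{free energy} $|G_n|^{-1}\log Z(G_n)$ is then known as right convergence. Borgs, Chayes, Kahn and Lov\'asz \cite{bckl} proved that it follows from Benjamini--Schramm convergence when the interaction is weak enough. For strong interactions this can fail, for instance along a large girth sequence that alternates between bipartite graphs and graphs far from bipartite. The problem is to determine which systems have a local free energy.

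We answer this question in the following setting. Fix a non-empty open set $\cA\subset(0,\infty)^q$, for example an arbitrarily small neighborhood of $\alpha$. Vertices of degree at least three must have their weights in $\cA$. Vertices of degree at most two, which play the role of a boundary, may have any weights. A sequence of such graphs is \emph{admissible} if these two kinds of weights stay in compact subsets of $\cA$ and of $(0,\infty)^q$, respectively.

\begin{theorem-non}
If the system has no phase coexistence, then
\[\lim_{n\to\infty}\frac{\log Z(G_n)}{|G_n|}\]
exists for every admissible Benjamini--Schramm convergent sequence. If $W$ is frustrated, then the converse is also true.
\end{theorem-non}

Theorems \ref{thm:equiv} and \ref{thm:local} below give a fuller statement, with two further equivalent conditions.

By \emph{phase coexistence} we mean a first order phase transition of the strongest kind. Along some admissible sequence, some bounded average of single site observables is at least $\delta$ with probability at least $1/3$, is at most $-\delta$ with probability at least $1/3$, and lies in between with exponentially small probability. The matrix $W$ is \emph{frustrated} if a weighted path can act as an antiferromagnetic edge. Every matrix with a negative principal $2\times2$ minor is frustrated, and so is the ferromagnetic Potts interaction for $q\ge3$.

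The earlier criteria for locality that apply to general interactions are quantitative sufficient conditions. They include the Dobrushin type condition of \cite{bckl}, the absence of complex zeros \cite{abhu,regts}, and, for Ising models, the spectral condition of Montanari and Ren \cite{more}. For antiferromagnetic systems with two spins, the threshold can be read off from the regular tree \cite{weitz,slysun}. With more spins this route is not available, since Sly \cite{slytree} showed that uniqueness on the tree does not imply uniqueness on other graphs of the same degree. Our hypothesis contains no rate of decay. Any $o(|G|^2)$ bound on the variances of additive observables implies it, and so does any subexponential bound on the relaxation time of the Glauber dynamics.

The main step is that this qualitative hypothesis improves itself. If the leaves of one finite graph are too strongly correlated, then we can join many copies of that graph at their leaves to create a phase transition. So without coexistence, the covariance matrix of the leaves is bounded uniformly over all graphs. This gives no direct control of the other vertices. However, revealing a spin turns its neighbors into boundary vertices. We therefore reveal the spins in a random order that grows out of a sparse set of seeds, and apply the chain rule for relative entropy. The result is an entropy inequality whose constant does not depend on the size of the graph. For comparison, the converse theorems of \cite{stze} on $\mathbb Z^d$ and of \cite{univ} on general graphs start from a dimension free functional inequality.

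Let us also say what is not covered. We do not treat hard constraints or singular $W$. For a single fixed vertex weight $\alpha$ we obtain a sufficient condition only, because our counterexamples use several weights. Finally, we make no converse claim for unfrustrated interactions. For those, monotonicity can give locality at all temperatures, as in \cite{demo}.

\medskip
\textbf{Structure of the paper.} Section \ref{sec2} contains the definitions and the precise statements. In Section \ref{sec3} we derive the entropy inequality from the covariance bound, and in Section \ref{sec4} we deduce locality and the absence of coexistence from it. Section \ref{sec5} constructs a phase transition from unbounded covariances. The proofs are completed in Section \ref{sec6}.

\section{Definitions and main results}\label{sec2}

\subsection{Weighted graphs and their limits}

Graphs are finite and simple. The data $q,W,\Delta,\cA$ are fixed as in the Introduction, and together they form the \emph{system}. Let $\cG$ be the class of weighted graphs with degrees at most $\Delta$ such that $\lambda_v\in\cA$ whenever $\deg v\ge3$. A family $\cF\subset\cG$ is \emph{admissible} if all its vertex weights lie in one compact subset of $(0,\infty)^q$, and the weights of its vertices of degree at least three lie in one compact subset of $\cA$.

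Each admissible family has a constant $b>0$ with the following property. In any of its graphs, any spin at any vertex has probability at least $b$, conditionally on the spins of any set of other vertices.

Let $B_r(v)$ be the weighted subgraph induced by the ball of radius $r$ around $v$. A sequence $G_n$ is \emph{Benjamini--Schramm convergent} \cite{besch} if for every $r$, the law of the rooted weighted graph $B_r(o_n)$ converges weakly, where $o_n$ is a uniform vertex of $G_n$. We say that the free energy is \emph{local} if $|G_n|^{-1}\log Z(G_n)$ converges along every admissible convergent sequence. Interlacing two sequences shows that the limit then depends only on the limiting laws of the balls.

We write $\nu(f)$ for the expectation of $f$ under $\nu$, and $\nu_v\in\R^q$ for the marginal of $\nu$ at $v$. The Euclidean norm is $|\cdot|$, the standard basis vectors are $e_a$, and $\one$ is the all-one vector. Products, quotients, logarithms and exponentials of vectors are taken coordinatewise, and $x\cdot y$ is the scalar product. The set of leaves of $G$ is $L(G)$.

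\subsection{Phase coexistence}

An \emph{additive observable} is a function $F(\sigma)=\sum_v f_v(\sigma_v)$ with $f_v:[q]\to[-1,1]$. The system has \emph{phase coexistence} if there are $\delta>0$, an admissible sequence $G_n$ with $N_n=|G_n|\to\infty$, and additive observables $F_n$ such that
\begin{equation}\label{coex}
\mu_{G_n}(F_n\ge\delta N_n)\ge\tfrac13,\qquad \mu_{G_n}(F_n\le-\delta N_n)\ge\tfrac13,\qquad \mu_{G_n}(|F_n|<\delta N_n)\le e^{-\delta N_n}.
\end{equation}

To \emph{tilt} a measure by $sF$ is to multiply it by $e^{sF}$ and normalize. For a Gibbs measure this replaces $\lambda_v$ by $\lambda_ve^{sf_v}$. Tilting lets us balance the two phases.

\begin{lemma}\label{balance}
Let $F$ be an additive observable on a graph with $N$ vertices. Let $P_+(s)$, $P_-(s)$ and $P_0(s)$ be the probabilities of $F\ge\delta N$, $F\le-\delta N$ and $|F|<\delta N$ after tilting by $sF$. Assume that $P_\pm(0)>0$ and $P_0(0)\le e^{-\gamma N}\min(P_+(0),P_-(0))$. Then there is an $s$ such that
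\[P_+(s)=P_-(s),\qquad P_0(s)\le e^{-\gamma N},\qquad |s|\le\frac{|\log(P_+(0)/P_-(0))|}{2\delta N}.\]
\end{lemma}
\begin{proof}
The derivative of $\log(P_+/P_-)$ is at least $2\delta N$. This gives $s$ and the bound on it. The ratio $P_0/P_+$ is non-increasing and $P_0/P_-$ is non-decreasing, so one of them is at most $e^{-\gamma N}$ at $s$.
\end{proof}

\subsection{Pinnings and relative entropy}

A \emph{pinning} of $\Lambda\subset V(G)$ is a configuration $\tau\in[q]^\Lambda$. The conditional law of the remaining spins is denoted by $\mu_G^\tau$. Let $\partial\Lambda$ be the set of vertices outside $\Lambda$ with a neighbor in $\Lambda$. We call $\Lambda$ \emph{$r$-dense} if every vertex whose component has more than $r$ vertices is within distance $r$ of $\Lambda$.

Relative entropy is denoted by $D(\nu\|\mu)$. For measures on configurations and a vertex set $U$, put
\[D_U(\nu\|\mu)=\E_{\sigma\sim\nu}\,D\big(\nu(\cdot\,|\,\sigma_{U^c})\,\big\|\,\mu(\cdot\,|\,\sigma_{U^c})\big).\]
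We abbreviate $D_{\{v\}}$ to $D_v$. In the \emph{Glauber dynamics}, each unpinned spin is resampled at rate one from its conditional law given the other spins.

\subsection{Frustration}

We call $W$ \emph{frustrated} if there are positive diagonal matrices $Y_1,\dots,Y_j$, where $j\ge0$, such that
\[R=WY_1W\cdots Y_jW\]
has a negative principal $2\times2$ minor.

With $j=0$ this covers the antiferromagnetic Ising and Potts models. Consider also $W=\one\one^T+\beta I$ with $\beta>0$ and $q\ge3$. If $Y_1$ and $Y_2$ are the coordinate projections to $\{1,3\}$ and $\{2,3\}$, then the principal minor of $WY_1WY_2W$ on $\{1,2\}$ is $-\beta^3$. A small perturbation makes $Y_1$ and $Y_2$ positive, so this $W$ is frustrated too.

\subsection{The main theorems}

\begin{theorem}\label{thm:equiv}
The following are equivalent.
\begin{enumerate}
\item[(a)] The system has no phase coexistence.
\item[(b)] There is a $K<\infty$ such that for all $G\in\cG$ and all $f_\ell\in\R^q$,
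\[\Var_{\mu_G}\Big(\sum_{\ell\in L(G)}f_\ell(\sigma_\ell)\Big)\le K\sum_{\ell\in L(G)}|f_\ell|^2.\]
\item[(c)] For every admissible family $\cF$ and every $r\ge1$ there is a $C<\infty$ with the following property. If $G\in\cF$ and $\tau$ is a pinning of an $r$-dense set $\Lambda$, then every probability measure $\nu$ on $[q]^{V(G)\setminus\Lambda}$ satisfies
\[D(\nu\|\mu_G^\tau)\le C\sum_{v\notin\Lambda}D_v(\nu\|\mu_G^\tau).\]
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:local}
If the conditions of Theorem \ref{thm:equiv} hold, then the free energy is local. If they fail and $W$ is frustrated, then the free energy is not local.
\end{theorem}

\begin{corollary}\label{cor}
Assume that one of the following statements holds for all admissible sequences with $N_n=|G_n|\to\infty$ and all additive observables $F_n$.
\begin{enumerate}
\item[(i)] $\Var_{\mu_{G_n}}(F_n)=o(N_n^2)$.
\item[(ii)] The relaxation time of the Glauber dynamics on $G_n$ is $e^{o(N_n)}$.
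\item[(iii)] Every subsequential limit of the functions $s\mapsto N_n^{-1}\log\mu_{G_n}(e^{sF_n})$ is differentiable at $0$.
\end{enumerate}
Then \textup{(a)--(c)} hold and the free energy is local. In particular, for every $\alpha\in\cA$, Benjamini--Schramm convergence implies right convergence for the target $(\alpha,W)$.
\end{corollary}
\begin{proof}
Suppose that \eqref{coex} holds. Then the variance of $F_n$ has order $N_n^2$. One update changes $F_n$ by at most $2$, so the set $\{F_n\ge\delta N_n\}$ has exponentially small conductance. Finally, every limit in (iii) vanishes at $0$ and is at least $\delta|s|$. Thus all three statements fail.
\end{proof}

\subsection{An example: the critical point}

Phase coexistence survives small changes of $W$. Indeed, changing the entries of $W$ by factors $e^{\pm\varepsilon}$ changes all probabilities by factors of at most $e^{\varepsilon\Delta N}$. For small $\varepsilon$, Lemma \ref{balance} restores \eqref{coex}, with a smaller $\delta$, by a tilt of size $O(\varepsilon)$. The tilted sequence is admissible because $\cA$ is open. Hence the matrices satisfying (a) form a relatively closed set.

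Consider the ferromagnetic Ising model with $\cA=(0,\infty)^2$. For $(\Delta-1)\tanh\beta<1$, the Glauber dynamics mixes rapidly for all external fields \cite{mosly}. Therefore (a)--(c) hold even when $(\Delta-1)\tanh\beta=1$. At this point, on $\Delta$-regular graphs of large girth with no field, the variance of the total spin divided by $|G|$ is unbounded. So we cannot replace the leaves by all the vertices in (b), and we cannot omit the pinning in (c).

\section{Revealing the spins in a random order}\label{sec3}

In this section we prove that (b) implies (c). Condition (b) is a form of spectral independence \cite{alo}, required only at the leaves. Passing from covariance bounds to entropy inequalities by revealing spins is a method developed in \cite{clv,entind,chel}, and the final reduction to small components follows \cite{clv}. The difference here is that a vertex can be revealed only after one of its neighbors.

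Assume (b) and fix an admissible family $\cF$.

\begin{lemma}\label{boundary}
There is a $K'<\infty$ such that for every $G\in\cF$, every pinning $\tau$ of any set $\Lambda$, and every probability measure $\nu$ on $[q]^{V(G)\setminus\Lambda}$,
\[\sum_{u\in\partial\Lambda}D\big(\nu_u\|(\mu_G^\tau)_u\big)\le K'D(\nu\|\mu_G^\tau).\]
\end{lemma}
\begin{proof}
First let $G^*\in\cG$ be arbitrary, with Gibbs measure $\mu^*$. For $h=(h_\ell)_{\ell\in L(G^*)}$ put
\begin{equation}\label{Gamma}
\Gamma(h)=\log\mu^*\Big(\exp\sum_\ell h_\ell(\sigma_\ell)\Big).
\end{equation}
Changing the weights of leaves keeps a graph in $\cG$. So (b) bounds the Hessian of $\Gamma$ by $K$ everywhere, and
\[\Gamma(h)\le\sum_\ell\Big(h_\ell\cdot\mu^*_\ell+\frac K2|h_\ell|^2\Big).\]
Every probability measure $\nu^*$ satisfies $D(\nu^*\|\mu^*)\ge\sum_\ell h_\ell\cdot\nu_\ell^*-\Gamma(h)$. Optimizing over $h$ gives
\begin{equation}\label{leafent}
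\sum_{\ell\in L(G^*)}|\nu_\ell^*-\mu_\ell^*|^2\le2K\,D(\nu^*\|\mu^*).
\end{equation}

Now we construct a suitable $G^*$. For $a\in[q]$ let $y_a=e_a+\eta\one$, where $\eta>0$ is small. Delete $\Lambda$ from $G$. For each edge $uz$ with $u\notin\Lambda$ and $z\in\Lambda$, put $a=\tau_z$, attach to $u$ a new leaf of weight $y_a$, and multiply the weight of $u$ by $We_a/Wy_a$. The degrees of the remaining old vertices do not change. Since $\cA$ is open, we can fix $\eta$, depending only on $\cF$, so that the resulting graph $G^*$ is always in $\cG$.

Under $\mu^*$ the old spins have law $\mu_G^\tau$. Given these spins the new leaves are independent, and a leaf of weight $y_a$ is generated from its neighbor by the stochastic matrix
\[P_a(s,t)=\frac{W(s,t)y_a(t)}{(Wy_a)(s)}.\]
Extend $\nu$ to a measure $\nu^*$ using the same conditional law of the new leaves. Then $D(\nu^*\|\mu^*)=D(\nu\|\mu_G^\tau)$.

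Each $u\in\partial\Lambda$ has a new leaf $\ell$, and $\nu_\ell^*-\mu_\ell^*=(\nu_u-(\mu_G^\tau)_u)P_a$ for some $a$. The $q$ matrices $P_a$ are invertible. Bounding relative entropy by the $\chi^2$-divergence, we get
\[D\big(\nu_u\|(\mu_G^\tau)_u\big)\le b^{-1}|\nu_u-(\mu_G^\tau)_u|^2\le b^{-1}\max_a\|P_a^{-1}\|^2\,|\nu_\ell^*-\mu_\ell^*|^2.\]
Sum over $u$ and use \eqref{leafent}.
\end{proof}

For $v\in U$, let $U(v)$ be the component of $v$ in the subgraph induced by $U$. For $v\notin U$, let $U(v)$ be empty.

\begin{lemma}\label{components}
There is a $C_0\ge1$, depending only on $\cF$, such that for every set $U$ of unpinned vertices,
\[D_U(\nu\|\mu_G^\tau)\le\sum_{v\in U}C_0^{|U(v)|}D_v(\nu\|\mu_G^\tau).\]
\end{lemma}
\begin{proof}
Let $f$ be the density of $\nu$ with respect to $\mu_G^\tau$. Then $D_U$ is the $\mu_G^\tau$-average of $\Ent_\rho f$, where $\rho$ is the conditional Gibbs measure on $U$ and
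\[\Ent_\rho f=\inf_{c>0}\rho\big(f\log(f/c)-f+c\big).\]
The measure $\rho$ is a product over the components of $U$. By the tensorization of entropy \cite[Chapter 4]{blm}, we may assume that $U$ is connected.

The density of $\rho$ with respect to the uniform measure on $[q]^U$ lies between $C_1^{-|U|}$ and $C_1^{|U|}$ for some constant $C_1$. The integrand in the last display is non-negative. So we can replace $\rho$ by the uniform measure, tensorize over the single vertices, and return to $\rho$, losing a factor of at most $C_1^{2|U|}$.
\end{proof}

\begin{proof}[Proof of \textup{(b)}$\Rightarrow$\textup{(c)}]
Write $D_U$ for $D_U(\nu\|\mu_G^\tau)$. For a set $U$ of unpinned vertices and $u\in U$, the chain rule gives
\[D_U-D_{U\setminus\{u\}}=\E_{\sigma\sim\nu}\,D\big(\nu(\cdot\,|\,\sigma_{U^c})_u\,\big\|\,\mu_G^\tau(\cdot\,|\,\sigma_{U^c})_u\big).\]
Apply Lemma \ref{boundary} with $V(G)\setminus U$ as the pinned set, and average over its spins. We obtain
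\begin{equation}\label{drift}
\sum_{u\in\partial(V(G)\setminus U)}\big(D_U-D_{U\setminus\{u\}}\big)\le K'D_U.
\end{equation}

Give the vertices independent exponential clocks of mean one. Define growing sets $\Lambda_t$ as follows. We start from $\Lambda_0=\Lambda$. The clock of a vertex is started when it first has a neighbor in $\Lambda_t$, and the vertex joins $\Lambda_t$ when the clock rings. This is a Markov chain in which each vertex of $\partial\Lambda_t$ joins at rate one. With $U_t=V(G)\setminus\Lambda_t$, inequality \eqref{drift} shows that $\frac{d}{dt}\E D_{U_t}\ge-K'\E D_{U_t}$. By Lemma \ref{components},
\begin{equation}\label{gronwall}
D(\nu\|\mu_G^\tau)\le e^{K't}\,\E D_{U_t}\le e^{K't}\sum_{v\notin\Lambda}\E\big[C_0^{|U_t(v)|}\big]D_v.
\end{equation}

It remains to bound the last expectation for some $t$ depending only on $\cF$ and $r$. In a component of $G$ with at most $r$ vertices, it is at most $C_0^r$. In any other component, a vertex $u$ is joined to $\Lambda$ by a path of length at most $r$. So $u\in U_t$ implies that some clock in $B_r(u)$ exceeds $t/r$. This event has probability at most $p=\Delta^{r+1}e^{-t/r}$, and such events are independent for vertices at pairwise distances greater than $2r$.

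There are at most $(e\Delta)^j$ connected sets of size $j$ containing $v$. Each of them contains at least $j/\Delta^{2r+1}$ vertices at pairwise distances greater than $2r$. For $p<1$ it follows that
\[\PP(|U_t(v)|\ge j)\le(e\Delta)^jp^{j/\Delta^{2r+1}}.\]
Choose $t$ so that this is at most $(2C_0)^{-j}$ for all $j\ge1$. Then \eqref{gronwall} gives (c).
\end{proof}

\section{Consequences of the entropy inequality}\label{sec4}

Throughout this section we assume (c). The graphs come from a fixed admissible family, and $N=|G|$.

\subsection{Concentration and local marginals}

\begin{lemma}\label{conc}
Let $\mu=\mu_G^\tau$, where $\tau$ pins an $r$-dense set, and let $C$ be the constant in \textup{(c)}. Then for every additive observable $F$ and every probability measure $\nu$,
\[\Var_\mu(F)\le CN\qquad\text{and}\qquad\sum_v\|\nu_v-\mu_v\|_1\le\sqrt{2CN\,D(\nu\|\mu)}.\]
\end{lemma}
\begin{proof}
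Tilting a measure by a function with values in $[-|s|,|s|]$ produces relative entropy at most $s^2/2$. So (c), applied to the tilt of $\mu$ by $sF$, shows that $\chi(s)=\log\mu(e^{sF})$ satisfies $s\chi'(s)-\chi(s)\le CNs^2/2$. Integrating the derivative of $\chi(s)/s$, we get
\[\chi(s)\le s\mu(F)+CNs^2/2.\]
This gives the variance bound. Since $s\nu(F)\le D(\nu\|\mu)+\chi(s)$ for all $s>0$, it also gives $\nu(F)-\mu(F)\le\sqrt{2CN\,D(\nu\|\mu)}$. Now take $f_v$ to be the sign of $\nu_v-\mu_v$.
\end{proof}

Let $p_\Lambda(v)$ be the conditional probability of $\sigma_v=1$ given that all spins in $\Lambda$ equal $1$. Thus $p_\Lambda(v)=1$ for $v\in\Lambda$. We approximate these numbers by running a dynamics for bounded time, as is done with the Langevin dynamics in \cite{more}.

\begin{lemma}\label{localmarg}
For every $r$ and $\varepsilon>0$ there are a radius $R$ and a function $\tilde p_\Lambda(v)\in[b,1]$ with the following properties. It depends only on the rooted weighted ball $B_R(v)$ and on $\Lambda\cap B_R(v)$, it is continuous in the weights, and for every $r$-dense $\Lambda$,
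\[\sum_v|p_\Lambda(v)-\tilde p_\Lambda(v)|\le\varepsilon N.\]
\end{lemma}
\begin{proof}
Let $\mu$ be the Gibbs measure with $\Lambda$ pinned to $1$. Let $\nu^t$ be the law at time $t$ of its Glauber dynamics, started from the all-one configuration. Then $D(\nu^0\|\mu)\le N\log(1/b)$.

If $Q_v$ is the kernel that resamples $v$, then $D(\nu Q_v\|\mu)=D(\nu\|\mu)-D_v(\nu\|\mu)$. By the convexity of relative entropy and (c), for $t>0$ we have
\[\frac{d}{dt}D(\nu^t\|\mu)\le-\sum_vD_v(\nu^t\|\mu)\le-C^{-1}D(\nu^t\|\mu).\]
By Lemma \ref{conc}, there is a $t$, independent of $G$ and $\Lambda$, such that $\sum_v\|\nu_v^t-\mu_v\|_1\le\varepsilon N/2$.

Run the dynamics of the graph $B_R(v)$, with $\Lambda\cap B_R(v)$ pinned, using the same clocks and the same random numbers. The two dynamics can disagree at $v$ at time $t$ only if some path of $R$ vertices ending at $v$ is updated in order before time $t$. This has probability at most $(\Delta t)^R/R!$, which is below $\varepsilon/2$ for large $R$. Let $\tilde p_\Lambda(v)$ be the maximum of $b$ and the probability that $v$ has spin $1$ at time $t$ in the dynamics of the ball.
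\end{proof}

\subsection{Locality of the free energy}

Given $\varepsilon\in(0,1)$, choose $r$ with $(1-\varepsilon)^r\le\varepsilon$. Let $S_0$ contain each vertex independently with probability $\varepsilon$, and put
\begin{equation}\label{seeds}
S=S_0\cup\{v:\ |B_r(v)|>r\text{ and }B_r(v)\cap S_0=\emptyset\}.
\end{equation}
Then $S$ is always $r$-dense, and $\E|S|\le2\varepsilon N$.

Next we expand the probability of one configuration as a product of conditional probabilities, as in \cite{gaka}. Doing this in a uniform random order goes back to \cite{bckl}. We use the integral form from \cite[Section 4]{mesz}.

\begin{prop}\label{proplocal}
Condition \textup{(c)} implies that the free energy is local.
\end{prop}
\begin{proof}
Let $Z^S(G)$ be the total weight of the configurations that equal $1$ on $S$. Then $b^{|S|}\le Z^S(G)/Z(G)\le1$, so
\begin{equation}\label{seedcost}
\big|\log Z(G)-\E\log Z^S(G)\big|\le2\varepsilon N\log(1/b).
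\end{equation}
Let $(c_v)$ be independent uniform labels in $[0,1]$, independent of $S$, and put $S_t=S\cup\{u:c_u<t\}$ for $t\in(0,1)$. Revealing the spins in the order of the labels gives
\[\frac{w_G(\one)}{Z^S(G)}=\prod_vp_{S_{c_v}}(v).\]
The law of $S_{c_v}$ given $c_v=t$ equals the law of $S_t$ given $c_v\ge t$. Also, $\log p_{S_t}(v)=0$ when $c_v<t$. Therefore
\begin{equation}\label{formula}
\frac{\E\log Z^S(G)}{N}=\frac{\log w_G(\one)}{N}-\int_0^1\frac1{(1-t)N}\sum_v\E\log p_{S_t}(v)\,dt,
\end{equation}
and the integrand is bounded in absolute value by $\log(1/b)$.

Consider an admissible convergent sequence. The first term on the right of \eqref{formula} converges. Now fix $t$. The set $S_t$ is $r$-dense, and the logarithm is Lipschitz on $[b,1]$. By Lemma \ref{localmarg}, we can replace $p$ by $\tilde p$ in the integrand with an arbitrarily small error, uniformly along the sequence. The quantity $\E\log\tilde p_{S_t}(v)$ is a bounded continuous function of $B_{R+r}(v)$, so its average over $v$ converges. Thus the integrand converges for each $t$, and \eqref{formula} converges by dominated convergence. Letting $\varepsilon\to0$ in \eqref{seedcost} finishes the proof.
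\end{proof}

\subsection{Absence of coexistence}

\begin{proof}[Proof of \textup{(c)}$\Rightarrow$\textup{(a)}]
Suppose that \eqref{coex} holds, and drop the index $n$. Since $\cA$ is open, there is an $s_0>0$ such that the tilts of our graphs by $sF$, $|s|\le s_0$, form an admissible family.

Fix a small $\varepsilon>0$. By \eqref{seeds} there is an $r$-dense set $S$ with $|S|\le2\varepsilon N$. Let $\mu'$ be the Gibbs measure with $S$ pinned to $1$, and let $F'$ be the part of $F$ outside $S$. The density of $\mu'$ with respect to the marginal of $\mu_G$ outside $S$ lies between $b^{|S|}$ and $b^{-|S|}$. So for large $N$,
\[\mu'(\pm F'\ge\delta N/2)\ge e^{-O(\varepsilon)N},\qquad\mu'(|F'|<\delta N/2)\le e^{-(\delta-O(\varepsilon))N},\]
where the implied constants do not depend on $r$.

The function $\log\mu'(e^{sF'})$ vanishes at $0$ and is at least $(|s|\delta/2-O(\varepsilon))N$. Hence it attains its minimum at some $s=O(\varepsilon)$, and we may assume that $|s|\le s_0$. Under the tilt of $\mu'$ by $sF'$, the observable $F'$ has mean zero, and its variance is at most $CN$ by Lemma \ref{conc}. So the tilted probability of $|F'|<\delta N/2$ tends to one. On the other hand, it is at most $e^{2|s|N}e^{-(\delta-O(\varepsilon))N}$. For small $\varepsilon$ this is a contradiction.
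\end{proof}

\section{Random gluings}\label{sec5}

A \emph{switching} of a perfect matching re-pairs the four endpoints of two of its edges. We use the following standard consequence of the Azuma--Hoeffding inequality, see \cite[Theorem 2.19 and its proof]{worm}. Let $Y$ be a function of a fixed number of independent uniform perfect matchings on $O(k)$ points, and assume that a switching changes $Y$ by at most $c$. Then
\begin{equation}\label{azuma}
\log\E e^{s(Y-\E Y)}=O(s^2c^2k)\qquad\text{for all }s\in\R.
\end{equation}

\subsection{The free energy of a random gluing}

Let $X$ be the set of unit vectors in $\R^q$ with non-negative entries. For $T:[q]^n\to(0,\infty)$ and $x=(x_1,\dots,x_n)\in X^n$, put
\[T[x]=\sum_{s\in[q]^n}T(s)\prod_{i=1}^nx_i(s_i),\qquad\|T\|=\max_{x\in X^n}T[x].\]
Let $\pi_1,\dots,\pi_n$ be independent uniform perfect matchings of $[2k]$, and define
\[Z_k(T)=\sum_{s^1,\dots,s^{2k}\in[q]^n}\ \prod_{j=1}^{2k}T(s^j)\ \prod_{i=1}^n\ \prod_{\{j,j'\}\in\pi_i}1\{s_i^j=s_i^{j'}\}.\]

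Controlling a second moment through the multiplicativity of a norm is an idea of Galanis, \v{S}tefankovi\v{c} and Vigoda \cite{gsv}. For the norm above, multiplicativity on non-negative tensors appears in \cite{zch}.

\begin{lemma}\label{gluing}
As $k\to\infty$, we have $(2k)^{-1}\log Z_k(T)\to\log\|T\|$ in probability.
\end{lemma}
\begin{proof}
Let $\nu$ be the empirical distribution of $s^1,\dots,s^{2k}$, and let $H$ denote Shannon entropy. If all the numbers $2k\nu_i(a)$ are even, then $\pi_i$ pairs equal symbols with probability
\[\frac{\prod_a(2k\nu_i(a)-1)!!}{(2k-1)!!}=e^{-kH(\nu_i)+O(\log k)}.\]
Otherwise this probability is zero. There are polynomially many choices of $\nu$, and every distribution can be approximated by ones with even counts. Hence
\[\lim_{k\to\infty}\frac{\log\E Z_k(T)}{2k}=\max_\nu\Big(H(\nu)+\nu(\log T)-\frac12\sum_iH(\nu_i)\Big).\]
We have $-\frac12H(\nu_i)=\max_{x_i\in X}\nu_i\cdot\log x_i$. Maximizing over $\nu$ first, we see that the limit is $\log\|T\|$.

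The square of $Z_k(T)$ is $Z_k(T\otimes T)$, where the alphabet is $[q]^2$. Let $\xi_1,\dots,\xi_n$ be non-negative unit vectors indexed by $[q]^2$. Then
\[\sum_{s,s'}T(s)T(s')\prod_i\xi_i(s_i,s_i')\le\|T\|\sum_sT(s)\prod_i|\xi_i(s_i,\cdot)|\le\|T\|^2.\]
So $\E Z_k(T)^2\le e^{o(k)}(\E Z_k(T))^2$. By the Paley--Zygmund inequality, $Z_k(T)\ge\frac12\E Z_k(T)$ with probability $e^{-o(k)}$.

Since $T$ is positive, a switching changes $\log Z_k(T)$ by $O(1)$. By \eqref{azuma}, deviations of order $k$ from the mean have exponentially small probability. Together with Jensen's inequality this gives $\E\log Z_k(T)=\log\E Z_k(T)+o(k)$, and the lemma follows.
\end{proof}

\subsection{Large covariances give two phases}

Fix $\alpha\in\cA$. For $g\in\R^q$, define the positive invertible matrix
\[J_g=W\diag\big(\sqrt{\alpha\,(We^g)}\big),\]
and let $J=J_0$. For a probability vector $m$ on $[q]$, put
\[\theta(m)=\max_{x\in X}\ m\cdot\log(Jx).\]

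\begin{lemma}\label{strong}
There is a $c>0$ such that $\theta(m)-c|m|^2$ is convex.
\end{lemma}
\begin{proof}
Let $u_m(x)=m\cdot\log(Jx)-\log|x|$, defined on the open cone where $Jx$ is positive. This function is invariant under scaling, and it does not decrease when the entries of $x$ are replaced by their absolute values. So its maximum is $\theta(m)$, and it is attained at a critical point $x\in X$. On a fixed neighborhood of $X$, the Hessian of $u_m$ is bounded uniformly in $m$.

Let $m+\zeta$ be another probability vector, and put $z=J^{-1}((Jx)\zeta)$. Then $|z|=O(|\zeta|)$ and $J(x+tz)=(Jx)(\one+t\zeta)$. For small $t>0$,
\begin{align*}
\theta(m+\zeta)&\ge u_m(x+tz)+\zeta\cdot\log(Jx)+\zeta\cdot\log(\one+t\zeta)\\
&\ge\theta(m)+\zeta\cdot\log(Jx)+(t-O(t^2))|\zeta|^2,
\end{align*}
uniformly in $m$ and $\zeta$. Fix $t$ so that the last coefficient is at least some $c>0$. Then $\theta(m)-c|m|^2$ has a supporting affine function at every point.
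\end{proof}

Let $G\in\cG$ have leaves $1,\dots,n$, and let $\Gamma$ be defined by \eqref{Gamma} for the measure $\mu_G$. For $h\in(\R^q)^n$, put
\begin{equation}\label{Phi}
\Phi(h)=\max_{x\in X^n}\Gamma\big((h_i+\log(Jx_i))_{i=1}^n\big).
\end{equation}

\begin{lemma}\label{twomax}
If \textup{(b)} fails, then there are $G$ and $h$ for which the maximum in \eqref{Phi} is attained at two different points.
\end{lemma}
\begin{proof}
Fix $G$, and suppose that the maximizer is unique for every $h$. We show that $G$ satisfies (b) with $K=1/(2c)$.

The maximum is over a compact set, and the objective is smooth in $h$ with a jointly continuous gradient. So uniqueness implies that $\Phi$ is differentiable everywhere. For an $n$-tuple $m$ of probability vectors, let $I(m)$ be the minimum of $D(\nu\|\mu_G)$ over all $\nu$ with leaf marginals $m$. This is a finite, lower semicontinuous convex function on a polytope, so it is continuous. The Gibbs variational principle gives $\Gamma(h)=\max_m(h\cdot m-I(m))$. Thus
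\[\Phi(h)=\max_m\big(h\cdot m-\Psi(m)\big),\qquad\text{where }\Psi(m)=I(m)-\sum_i\theta(m_i).\]

We claim that $\Psi$ is convex. Let $\hat\Psi$ be its lower convex envelope. Let $m$ be in the relative interior of the polytope, and let $h$ be a subgradient of $\hat\Psi$ at $m$. Write $m$ as a convex combination $\sum_jt_jm^j$ with $t_j>0$ and $\hat\Psi(m)=\sum_jt_j\Psi(m^j)$. Each $m^j$ attains the maximum in the last display, so each equals $\nabla\Phi(h)$. Hence $m^j=m$ and $\Psi(m)=\hat\Psi(m)$. The claim follows by continuity.

By Lemma \ref{strong}, the function $I(m)-c|m|^2$ is convex. Since $I$ attains its minimum $0$ at the leaf marginals of $\mu_G$, we get
\[D(\nu\|\mu_G)\ge c\sum_i|\nu_i-(\mu_G)_i|^2\qquad\text{for all }\nu.\]
Let $F=\sum_if_i(\sigma_i)$. By the Cauchy--Schwarz inequality,
\[c\big(\nu(F)-\mu_G(F)\big)^2\le D(\nu\|\mu_G)\sum_i|f_i|^2.\]
Take $\nu$ to be the tilt of $\mu_G$ by $sF$. Then $\nu(F)-\mu_G(F)=s\Var(F)+O(s^2)$ and $D(\nu\|\mu_G)=s^2\Var(F)/2+O(s^3)$. Letting $s\to0$ gives $\Var(F)\le(2c)^{-1}\sum_i|f_i|^2$.
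\end{proof}

\begin{prop}\label{kink}
Assume that \textup{(b)} fails. Then there are an admissible sequence $H_k$ with $|H_k|=O(k)$ and sets $L_k\subset L(H_k)$ of size $k$ such that
\[\psi(g)=\lim_{k\to\infty}\frac1k\log\mu_{H_k}\Big(\exp\sum_{\ell\in L_k}g(\sigma_\ell)\Big)\]
exists for all $g\in\R^q$, and the convex function $\psi$ has two different subgradients at $0$.
\end{prop}
\begin{proof}
Take $G$, $h$ and two maximizers $x\ne x'$ from Lemma \ref{twomax}. We may assume that $x_1\ne x_1'$. Multiplying the weight of the $i$th leaf of $G$ by $e^{h_i}$, we may also assume that $h=0$.

Take $2k$ copies of $G$. For each $i$ and each pair $\{j,j'\}\in\pi_i$, add a vertex of weight $\alpha$. Join it to the $i$th leaves of the copies $j$ and $j'$, and to a new leaf of weight $\one$. Call the resulting graph $H_k$. The old leaves now have degree two, and the new vertices have degree three or one. Only finitely many weights occur, so these graphs form an admissible family. Let $L_k$ be the set of new leaves belonging to $i=1$.

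If the leaves in $L_k$ are given the weight $e^g$, then the partition function becomes $Z_k(T_g)$, where
\[T_g(s)=\sum_\sigma w_G(\sigma)\,J_g(\sigma_1,s_1)\prod_{i=2}^nJ(\sigma_i,s_i).\]
By Lemma \ref{gluing} and a diagonal argument, we can fix the matchings so that the limit defining $\psi$ exists for all rational $g$ and equals $2\log(\|T_g\|/\|T_0\|)$. The functions involved are uniformly Lipschitz in $g$, so the same holds for all $g$.

The points $x$ and $x'$ maximize $T_0[\cdot]$. Therefore $\psi(g)\ge2\log(T_g[x]/T_0[x])$, with equality at $g=0$. Consider the probability measure proportional to $T_0(s)\prod_ix_i(s_i)$. The function $T_0[x]$ is linear in $x_1$, and at a maximum $x_1$ is proportional to the vector of coefficients. So the first marginal of this measure is $x_1^2$. Differentiating in $g$, we find that
\[\sum_{s\in[q]}x_1(s)^2\,\frac{W(s,\cdot)}{(W\one)(s)}\]
is a subgradient of $\psi$ at $0$. The same is true with $x_1'$ in place of $x_1$. The two vectors are different because $W$ is invertible.
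\end{proof}

\section{The proof of Theorems \ref{thm:equiv} and \ref{thm:local}}\label{sec6}

We have proved that (b) implies (c), and that (c) implies both (a) and locality. From now on we assume that (b) fails. We have to construct phase coexistence and, for frustrated $W$, a counterexample to locality. In both cases we join the leaves in $L_k$ by weak links. Coupling the phases of a random graph through its spare vertices is familiar from hardness reductions \cite{slyhard,slysun}.

\subsection{Weak links}

The \emph{transfer matrix} of a weighted path records the total weight of its configurations, given the spins of the two endpoints. The weights of the endpoints are included.

\begin{lemma}\label{links}
Let $\zeta\in\R^q$ be non-zero. There is a $\varphi_0\in\R^q$ with $\zeta\cdot\varphi_0\ne0$ and the following property. Let $\varphi=\varphi_0-c\one$, where $c\in\R$. For all small $\varepsilon>0$ there is a weighted path with transfer matrix
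\[M_+(s,t)=1+\varepsilon\varphi(s)\varphi(t)+o(\varepsilon).\]
If $W$ is frustrated, there is also one with transfer matrix
\[M_-(s,t)=1-\varepsilon\varphi(s)\varphi(t)+o(\varepsilon).\]
\end{lemma}
\begin{proof}
If $W$ is frustrated, label the spins so that the matrix $R$ in the definition has a negative principal minor on $\{1,2\}$. Let $\rho=We_2/We_1$. This vector is not constant, since $W$ is invertible. For a positive vector $y$, put
\[Q=W\diag(y/We_1)W,\qquad\varphi^y=\frac{Qe_2}{Qe_1}=\frac{W(\rho y)}{Wy}.\]

We first show that the vectors $\varphi^y$ span $\R^q$. Choose $j$ with $\rho_j$ minimal and $l$ with $\rho_l>\rho_j$, and let $u_i=We_i/We_j$. For $y=e_j+\eta$ with $\eta$ positive,
\[\varphi^y=\rho_j\one+\frac{\sum_i\eta_i(\rho_i-\rho_j)u_i}{\one+\sum_i\eta_iu_i}.\]
The span contains all partial derivatives of this expression at $\eta=0$. The second derivative in $\eta_l$ and $\eta_i$ is $-(\rho_l+\rho_i-2\rho_j)u_lu_i$, and the coefficient is non-zero. The vectors $u_lu_i$, $i\in[q]$, form a basis of $\R^q$. So we can fix $y$ such that $\varphi_0=\varphi^y$ satisfies $\zeta\cdot\varphi_0\ne0$.

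Let $Y_t=\diag(1,t,t^3,\dots,t^3)$. Both $QY_tQ^T$ and $QY_tRY_tQ^T$ are transfer matrices of paths. By changing the weights of the endpoints, we may multiply their rows and columns by arbitrary positive numbers. Dividing the rows and columns of $QY_\varepsilon Q^T$ by $Qe_1$ gives
\[\one\one^T+\varepsilon\varphi_0\varphi_0^T+O(\varepsilon^3).\]
The same operation turns $QY_tRY_tQ^T$ into
\[R_{11}\one\one^T+tR_{21}\varphi_0\one^T+tR_{12}\one\varphi_0^T+t^2R_{22}\varphi_0\varphi_0^T+O(t^3).\]
Divide the rows of this matrix by $R_{11}\one+tR_{21}\varphi_0$, and its columns by $\one+tR_{12}\varphi_0/R_{11}$. The result is
\[\one\one^T-\gamma t^2\varphi_0\varphi_0^T+O(t^3),\qquad\gamma=\frac{R_{12}R_{21}-R_{11}R_{22}}{R_{11}^2}>0,\]
and we take $t=\sqrt{\varepsilon/\gamma}$. Finally, multiplying the rows and columns by $\one\mp\varepsilon(c\varphi_0-c^2\one/2)$ replaces $\varphi_0$ by $\varphi$ in the two cases, up to an error $O(\varepsilon^2)$.
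\end{proof}

Take $H_k$, $L_k$ and $\psi$ from Proposition \ref{kink}, with $k$ even, and write $\mu=\mu_{H_k}$. Apply Lemma \ref{links} to the difference of two subgradients of $\psi$ at $0$. Then $s\mapsto\psi(s\varphi_0)$ is not differentiable at $0$. Choose $c$ so that the one-sided derivatives of $s\mapsto\psi(s\varphi)$ at $0$ are $-d$ and $d$, where $d>0$. Put $F(\sigma)=\sum_{\ell\in L_k}\varphi(\sigma_\ell)$.

\begin{lemma}\label{phases}
There are events $E_+$ and $E_-$ such that $\mu(E_\pm)=e^{-o(k)}$, and $F=(\pm d+o(1))k$ uniformly on $E_\pm$.
\end{lemma}
\begin{proof}
Fix $\eta>0$. For small $s>0$, both one-sided derivatives of $t\mapsto\psi(t\varphi)$ at $s$ are within $\eta/2$ of $d$. By the exponential Markov inequality, the event $|F-dk|\le\eta k$ has probability tending to one under the tilt of $\mu$ by $sF$. The density of this tilt is at most $e^{O(sk)}$. Letting $s\to0$, we get $\mu(|F-dk|\le\eta k)=e^{-o(k)}$. Now let $\eta$ tend to zero slowly with $k$. The other sign is treated in the same way.
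\end{proof}

Let $\pi$ be a uniform perfect matching of $L_k$, with an arbitrary rule for ordering each pair. To \emph{link} a pair $(u,v)\in\pi$, we identify $u$ and $v$ with the endpoints of a new copy of one of the paths in Lemma \ref{links}, and multiply the weights of the identified vertices. All vertices of a link have degree two. So for fixed $\varepsilon$, the linked graphs form an admissible family, and they have $\Theta(k)$ vertices.

In the estimates below, the terms $o(\varepsilon)$ are uniform in $k$. We first fix a small $\varepsilon$ and then let $k\to\infty$.

\subsection{Constructing coexistence}

Link every pair using $M_+$. The new Gibbs measure, restricted to $H_k$, is proportional to $e^{Y(\sigma)}\mu(\sigma)$, where
\[Y(\sigma)=\sum_{(u,v)\in\pi}\log M_+(\sigma_u,\sigma_v).\]
Two given leaves are matched with probability $1/(k-1)$. Therefore, uniformly in $\sigma$,
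\[\E Y(\sigma)=\frac{\varepsilon F(\sigma)^2}{2k}+o(\varepsilon)k+O(1).\]
A switching changes $Y(\sigma)$ by $O(\varepsilon)$. By \eqref{azuma} and Markov's inequality, with probability tending to one,
\[\log\mu\big(e^Y1\{|F|<dk/2\}\big)\le\Big(\frac{\varepsilon d^2}8+o(\varepsilon)\Big)k+o(k).\]
By Jensen's inequality, Lemma \ref{phases} and \eqref{azuma}, with probability tending to one we also have
\[\log\mu\big(e^Y1_{E_\pm}\big)\ge\log\mu(E_\pm)+\mu(Y\,|\,E_\pm)\ge\Big(\frac{\varepsilon d^2}2-o(\varepsilon)\Big)k-o(k).\]

Fix matchings for which these three inequalities hold. In the linked graph, the probability of $|F|<dk/2$ is at most $e^{-\varepsilon d^2k/4}$ times the probability of each of the events $F\ge dk/2$ and $F\le-dk/2$. Apply Lemma \ref{balance} to $F/\|\varphi\|_\infty$. Every non-empty event has probability at least $e^{-O(k)}$, so the balancing tilts are bounded. They only change the weights of vertices of degree two, so the tilted sequence is admissible. It satisfies \eqref{coex} for some $\delta>0$ and all large $k$. Thus (a) fails, and Theorem \ref{thm:equiv} is proved. \qed

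\subsection{Constructing a counterexample to locality}

Assume now that $W$ is frustrated. Give the pairs of $\pi$ independent uniform signs, and link each pair using $M_+$ or $M_-$ according to its sign. Call the resulting graph $G_k$. The entries of $(M_++M_-)/2$ are $1+o(\varepsilon)$. Averaging over the signs, we obtain
\begin{equation}\label{upper}
\E\log Z(G_k)\le\log\E Z(G_k)\le\log Z(H_k)+o(\varepsilon)k.
\end{equation}

Let $\tilde G_k$ be the following double cover of $G_k$. It contains two copies of $H_k$. A positive link lifts to one link inside each copy, and a negative link lifts to two links joining the copies. Let $\sigma$ and $\sigma'$ be configurations on the two copies. Averaged over the sign of a pair $(u,v)$, the logarithm of the weight of its two lifts is
\[\frac\varepsilon2\big(\varphi(\sigma_u)-\varphi(\sigma_u')\big)\big(\varphi(\sigma_v)-\varphi(\sigma_v')\big)+o(\varepsilon).\]
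If $\sigma\in E_+$ and $\sigma'\in E_-$, then the average of $\varphi(\sigma_u)-\varphi(\sigma_u')$ over $u\in L_k$ is $2d+o(1)$. There are $k/2$ pairs. Restricting the partition function to $E_+\times E_-$ and using Jensen's inequality, we get
\begin{equation}\label{lower}
\E\log Z(\tilde G_k)\ge2\log Z(H_k)+\big(\varepsilon d^2-o(\varepsilon)\big)k-o(k).
\end{equation}

By \eqref{upper} and \eqref{lower}, the random variable $\log Z(\tilde G_k)-2\log Z(G_k)$ has expectation at least $\varepsilon d^2k/2$ for large $k$. It is always $O(k)$. So, with probability bounded away from zero,
\begin{equation}\label{gap}
\log Z(\tilde G_k)-2\log Z(G_k)\ge\varepsilon d^2k/4.
\end{equation}

It remains to compare the local structure of the two graphs. A cycle of bounded length that uses $j\ge1$ links is determined by $j$ short paths in $H_k$. These can be chosen in $O(k^j)$ ways, and the required pairs are matched with probability $O(k^{-j})$. So for fixed $r$, the expected number of vertices of $G_k$ whose $r$-ball contains a cycle through a link is $O(1)$. Every other $r$-ball of $G_k$ lifts to two isomorphic $r$-balls of $\tilde G_k$.

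We can therefore choose realizations that satisfy \eqref{gap} and in which, for each $r$, the proportion of exceptional vertices tends to zero. Pass to a subsequence along which $G_k$ is Benjamini--Schramm convergent. Then $\tilde G_k$ has the same limit. Since $|\tilde G_k|=2|G_k|=\Theta(k)$, inequality \eqref{gap} shows that the free energy does not converge along the interlaced sequence. Together with Proposition \ref{proplocal}, this proves Theorem \ref{thm:local}. \qed

\end{document}
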